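\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Rigidity and Optimal Localization of Hilbert Transform Pairs of Wavelet Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaudhury and Unser characterized Hilbert transform (HT) pairs of wavelet bases under the assumption that the second scaling function is a particular fractional-spline shift of the first. We remove this assumption. The HT pairs of biorthogonal wavelet bases are parametrized by the solutions of a duplication equation. For integrable scaling functions with $o(1/|x|)$ decay, the known construction is the only one up to an even shift; for $O(1/|x|)$ decay this is false.

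We then determine how well an HT pair can be localized. Among wavelet Riesz bases with a given bound on the condition number and a wavelet supported in an interval of length $T$, the least relative norm of the HT outside that interval is $\exp(-\pi^2T/4+O(T^{1/3}))$. Finally, we prove that Selesnick's minimal-degree orthonormal pairs exist for all parameters and are exponentially close to exact HT pairs. Hence the least error of an orthonormal pair with filters of length $T$ is $\exp(-\Theta(T))$.
\end{abstract}

\section{INTRODUCTION}

Kingsbury's dual-tree transform \cite{K} runs two wavelet decompositions in parallel, with wavelets $\psi$ and $\psi'$ that are nearly in quadrature. Selesnick \cite{S1} showed that a half-sample delay between the lowpass filters gives the exact relation $\psi'=\HT\psi$, where $\HT$ is the Hilbert transform (HT). The necessity of this delay was put forward by Ozkaramanli and Yu \cite{OY,YO}, and it is commonly quoted with no hypothesis on decay (e.g., \cite[\S2.1]{ACGR}).

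Chaudhury and Unser \cite{CU} approached the problem through B-splines. They factor the first scaling function as $\varphi=\beta^\alpha_\tau*\varphi_0$, where $\beta^\alpha_\tau$ is a fractional B-spline, and take $\varphi^\sharp=\beta^\alpha_{\tau+1/2}*\varphi_0$ as the second. Their main theorem says that, for this choice, $\psi'=\HT\psi$ if and only if the wavelet filters satisfy $g'=d*g$, with $d[k]=1/(\pi(k+1/2))$. Ashino, Mandai and Morimoto \cite{AMM} treated fractional HTs of orthonormal wavelets and proved localization estimates for the corresponding scaling functions.

\subsection{Motivation}

These results leave three questions. The first is which other scaling functions generate $\HT\psi$, and whether any of them is better localized than $\varphi^\sharp$.

The second concerns the wavelets themselves. The functions $\psi$ and $\HT\psi$ cannot both have compact support. It is known that $n$ vanishing moments give $\HT\psi$ a decay of order $|x|^{-n-1}$ \cite{CU2}, but this does not say how little of $\HT\psi$ can lie outside the support of $\psi$. Exponential lower bounds for the truncated HT of general functions were proved in \cite{APS}. They involve the norm of a derivative and unspecified constants in the exponent.

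The third concerns finite filters. For Selesnick's common-factor design \cite{S2}, Achard \textit{et al.} \cite{ACGR} proved pointwise error bounds and existence at an uncontrolled degree, and left existence at the minimal degree open. Witteveen \textit{et al.} \cite{WSSW} observed numerically that the error decays exponentially, and posed the proof of decay bounds as an open problem.

\subsection{Our Contribution}

We describe all HT pairs with no assumption on the second scaling function (Theorem \ref{all}); the theorem of \cite{CU} is the case $R=1$ of this description. We find the decay threshold at which the half-sample delay becomes necessary (Theorem \ref{rigid}), and show that $\varphi^\sharp$ has the best possible decay (Proposition \ref{decay}).

Our main quantitative result is Theorem \ref{main}. It gives the optimal localization of an HT pair of wavelet bases, with the exact exponent $\pi^2/4$. Theorem \ref{fir} settles the two problems on Selesnick's design, and Theorem \ref{main} shows that its exponential order of accuracy cannot be improved.

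\subsection{Organization of the Paper}

Notation is fixed in \S\ref{prelim}. We characterize HT pairs in \S\ref{char}, determine their optimal localization in \S\ref{loc}, and treat finite filters in \S\ref{finite}. We conclude in \S\ref{concl}. The proofs are in \S\ref{app}.

\section{PRELIMINARIES}
\label{prelim}

We write $\hat f(\omega)=\int f(x)\e^{-j\omega x}dx$ and $f_{m,k}(x)=2^{m/2}f(2^mx-k)$. The $\mathrm L^2$ norm is $\|\cdot\|$. Derivatives are denoted by $\partial$; primes never denote derivatives. A \textit{filter} is a $2\pi$-periodic function $R(\omega)=\sum r[n]\e^{-jn\omega}$, and it is \textit{invertible} if $R$ and $1/R$ are essentially bounded. Scaling functions and wavelets are real-valued. Integrable scaling functions are normalized by $\hat\varphi(0)=1$.

\subsection{Wavelet Systems}

The HT is the unitary operator with multiplier $-j\sign(\omega)$. It commutes with translations and positive dilations. We call $(\varphi,\psi)$ a \textit{wavelet system} if the following conditions hold.

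\smallskip\noindent
\textbf{(C1)} The integer translates of $\varphi$ form a Riesz basis of their closed span $V(\varphi)$.

\noindent
\textbf{(C2)} $\hat\varphi(2\omega)=H(\omega)\hat\varphi(\omega)$ and $\hat\psi(2\omega)=G(\omega)\hat\varphi(\omega)$ for bounded filters $H,G$.

\noindent
\textbf{(C3)} $\{\psi_{m,k}\}$ is a Riesz basis of $\mathrm L^2(\R)$, and its elements with $m<0$ have closed span $V(\varphi)$.
\smallskip

A \textit{biorthogonal system} consists of two wavelet systems $(\varphi,\psi)$ and $(\tilde\varphi,\tilde\psi)$ with dual wavelet bases, with $\langle\varphi,\tilde\varphi(\cdot-k)\rangle=\delta[k]$, and with the usual highpass filters
\begin{equation}\label{cqf}
G(\omega)=\e^{-j\omega}\overline{\tilde H(\omega+\pi)},\qquad \tilde G(\omega)=\e^{-j\omega}\overline{H(\omega+\pi)}.
\end{equation}
It is orthonormal when $\tilde\varphi=\varphi$.

More generally, we say that $\psi$ generates a \textit{frame} with bounds $A,B>0$ if $A\|f\|^2\le\sum|\langle f,\psi_{m,k}\rangle|^2\le B\|f\|^2$ for all $f$. The ratio $B/A$ is the \textit{condition number}. Every Riesz basis is a frame. For a frame, $\|\psi\|^2\le B$, and $\sum_m|\hat\psi(2^m\omega)|^2\le B$ a.e.\ by \cite{CS}. If $\psi$ is integrable, it follows that
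\begin{equation}\label{cs}
|\hat\psi|\le\sqrt B,\qquad \hat\psi(0)=0.
\end{equation}

\subsection{The Discrete HT Filter}

Define two unimodular filters by
\[
D(\omega)=-j\sign(\omega)\e^{j\omega/2},\qquad E(\omega)=\e^{-j\omega/2}\qquad(|\omega|<\pi).
\]
The coefficients of $D$ are $d[k]$, and $E$ is the half-sample delay. One checks directly that
\begin{equation}\label{DE}
D(\omega)=E(\omega)D(2\omega)=\overline{E(\omega+\pi)}.
\end{equation}
The scaling function of \cite{CU} can be written without the spline factorization:
\[
\hat\varphi^\sharp=S\hat\varphi,\qquad S(\omega)=-j\sign(\omega)/D(\omega).
\]
The multiplier $S$ equals $\e^{-j\omega/2}$ on $(-2\pi,2\pi)$ and is smooth off $2\pi\Z\setminus\{0\}$. Since $\HT\varphi$ and $\varphi^\sharp$ differ by the filter $D$, we have $V(\varphi^\sharp)=\HT V(\varphi)$. By \eqref{DE}, $(\varphi^\sharp,\HT\psi)$ is a wavelet system with filters $EH$ and $DG$.

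\subsection{Decay Classes}

For $\mu\ge1$, let $\mathcal A_\mu$ be the set of filters whose coefficients are absolutely summable and $o(|n|^{-\mu})$. It is a Banach algebra under a norm equivalent to $\sum|r[n]|+\sup|n|^\mu|r[n]|$. Trigonometric polynomials are dense in it and the norm of $\e^{jn\omega}$ grows polynomially, so its characters are the point evaluations. Hence $1/R\in\mathcal A_\mu$ whenever $R\in\mathcal A_\mu$ has no zeros.

Let $\mathcal L_\mu$ be the set of functions $f$ for which $\|f\|_{\mathrm L^2[n,n+1]}$ is summable and $o(|n|^{-\mu})$. This class is preserved by filters in $\mathcal A_\mu$. The class $\mathcal L_1$ contains every function bounded by $C(1+|x|)^{-1-\epsilon}$, and every $f$ with $\int(1+x^2)|f|^2<\infty$.

\section{CHARACTERIZATION OF HT PAIRS}
\label{char}

We begin with a description that needs no decay. Part (a) is a standard argument with shift-invariant spaces, and is the converse of a remark in \cite{CU}. Part (b) identifies the constraint imposed by \eqref{cqf}. The proof is in \S\ref{pall}.

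\begin{theorem}[All HT Pairs]\label{all}
(a) Two wavelet systems satisfy $\psi'=\HT\psi$ if and only if there is an invertible filter $R$ with
\begin{equation}\label{gauge}
\hat\varphi'=R\,\hat\varphi^\sharp,\qquad G'=DG/R.
\end{equation}
In that case $H'(\omega)=E(\omega)H(\omega)R(2\omega)/R(\omega)$.

(b) If both belong to biorthogonal systems and $\psi'=\HT\psi$, then
\begin{equation}\label{dup}
R(2\omega)=R(\omega)R(\omega+\pi)\quad\text{a.e.}
\end{equation}
Conversely, for a given biorthogonal system, every invertible solution of \eqref{dup} with real coefficients arises in this way, and the dual scaling function is obtained from the filter $1/\bar R$.
\end{theorem}

The filter $R$ inherits the decay of the two scaling functions, although $S$ is discontinuous (see \S\ref{pinherit}).

\begin{lemma}\label{inherit}
If $\psi'=\HT\psi$ and $\varphi,\varphi'\in\mathcal L_\mu$, then $R,1/R\in\mathcal A_\mu$. In particular, $\varphi^\sharp\in\mathcal L_\mu$.
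\end{lemma}

Solving \eqref{dup} in $\mathcal A_1$ gives the following result (see \S\ref{prigid}).

\begin{theorem}[Rigidity]\label{rigid}
(a) Consider two biorthogonal systems with $\varphi,\varphi'\in\mathcal L_1$. Then $\psi'=\HT\psi$ if and only if, for some $n\in\Z$,
\begin{equation}\label{delay}
H'=\e^{-j(2n+1/2)\omega}H,\qquad \tilde H'=\e^{-j(2n+1/2)\omega}\tilde H\qquad\text{a.e. on }(-\pi,\pi).
\end{equation}
In that case $\varphi'=\varphi^\sharp(\cdot-2n)$ and $g'[k]=(d*g)[k+2n]$.

(b) The condition $o(1/|x|)$ cannot be relaxed to $O(1/|x|)$. There are two orthonormal systems with $\psi'=\HT\psi$, with $\varphi$ in the Schwartz class, and with $\|\varphi'\|_{\mathrm L^2[k,k+1]}$ summable and $\varphi'(x)=O(1/|x|)$, for which \eqref{delay} fails for every $n$.
\end{theorem}

Lemma \ref{inherit} also shows that no other choice can improve on the decay of $\varphi^\sharp$. For compactly supported $\varphi$ we obtain the exact rate (see \S\ref{pdecay}).

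\begin{proposition}[Optimal Scaling Function]\label{decay}
Let $(\varphi,\psi)$ be a wavelet system with $\varphi$ compactly supported and of order exactly $\gamma\ge1$; that is, $\gamma$ is the least order of vanishing of $\hat\varphi$ on $2\pi\Z\setminus\{0\}$. Then $\|\varphi^\sharp\|_{\mathrm L^2[n,n+1]}\sim c|n|^{-\gamma-1}$ with $c>0$. No wavelet system $(\varphi',\HT\psi)$ has $\|\varphi'\|_{\mathrm L^2[n,n+1]}=o(|n|^{-\gamma-1})$.
\end{proposition}

\section{OPTIMAL LOCALIZATION}
\label{loc}

Let $\psi$ be supported in an interval $I$. The quantity $\|\HT\psi\|_{\mathrm L^2(\R\setminus I)}$ measures the localization of the exact pair $(\psi,\HT\psi)$. It is also the minimum of $\|\psi'-\HT\psi\|$ over all $\psi'$ supported in $I$. Since $\frac12\|\psi'-\HT\psi\|^2$ is the negative-frequency energy of $\psi+j\psi'$, it controls the analyticity of every compactly supported dual-tree wavelet as well.

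\begin{theorem}[Optimal Localization]\label{main}
For every $\kappa>1$ there are constants $C_\kappa$ and $T_\kappa$ such that the following hold for $T\ge T_\kappa$.

(a) Let $\psi$ be supported in an interval $I$ of length $T$ and generate a frame with condition number at most $\kappa$. Then
\[
\|\HT\psi\|_{\mathrm L^2(\R\setminus I)}\ \ge\ \exp\Big(-\frac{\pi^2}{4}T-C_\kappa T^{1/3}\Big)\|\psi\|.
\]

(b) There are $C^2$ wavelets $\psi,\psi'$, supported in $I=[-T/2,T/2]$ and generating Riesz bases with condition numbers at most $\kappa$, such that
\[
\|\HT\psi\|_{\mathrm L^2(\R\setminus I)}\ \le\ \|\psi'-\HT\psi\|\ \le\ \exp\Big(-\frac{\pi^2}{4}T+C_\kappa T^{1/3}\Big)\|\psi\|.
\]
\end{theorem}

Part (a) assumes no smoothness and no multiresolution structure. The exponent does not depend on $\kappa$, and it is attained by bases arbitrarily close to orthonormal ones.

The exponent is the product of $\pi$ and $\pi T/4$. The first factor is a frequency: a wavelet frame must have energy at frequencies as low as $\pi$. This is the content of the next lemma, which rests on a dimension count in the manner of Landau \cite{L}.

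\begin{lemma}[Low-Frequency Energy]\label{density}
If a compactly supported $\psi$ generates a frame with lower bound $A$, then for every $a>\pi$,
\[
\int_0^a|\hat\psi(\omega)|^2\,\frac{d\omega}{\omega}\ \ge\ \frac{A(a-\pi)}{2a}.
\]
\end{lemma}

The second factor is the height of the strip onto which
\begin{equation}\label{warp}
s(z)=\frac T4\log\frac{T/2+z}{T/2-z}
\end{equation}
maps the upper half-plane. This is the change of variable that diagonalizes the finite HT \cite{KP}. The wavelets in (b) are obtained by warping an analytic Meyer wavelet with $s$. The proofs are in \S\ref{pdensity}--\S\ref{pupper}.

\section{ORTHONORMAL PAIRS WITH FINITE FILTERS}
\label{finite}

We recall Selesnick's design \cite{S2}, in the closed form found in \cite{ACGR}. For integers $K,L\ge1$, put
\[
Q(\omega)=\sum_{n=0}^L\binom{2L+1}{2n+1}\e^{-jn\omega},\qquad Q'(\omega)=\sum_{n=0}^L\binom{2L+1}{2n}\e^{-jn\omega}.
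\]
One seeks orthonormal lowpass filters $H=WQ$ and $H'=WQ'$, where the common factor $W$ has a zero of order $K$ at $\pi$. The minimal-degree design has $2(K+L)$ taps.

\begin{theorem}[Common-Factor Pairs]\label{fir}
The minimal-degree design exists for all $K,L\ge1$. It gives orthonormal wavelets $\psi,\psi'$ with $K$ vanishing moments, supported in a common interval of length $2(K+L)-1$. With $M=\min(K,L)$, $\theta=2/(3\sqrt3)$ and an absolute constant $C$,
\[
\sup_{|\omega|<\pi}|H'(\omega)-\e^{-j\omega/2}H(\omega)|\le2\theta^M,\qquad \|\psi'-\HT\psi\|\le CM\theta^M.
\]
\end{theorem}

The proof is in \S\ref{pfir}. Its positivity step is of the kind studied by Micchelli \cite{Mi} for B\'ezout equations with Hurwitz symbols. We give a direct argument because we need a quantitative form. Taking $K=L=\lfloor(T+1)/4\rfloor$ and using Theorem \ref{main}(a), we obtain the following.

\begin{corollary}\label{cor}
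Let $\varepsilon(T)$ be the infimum of $\|\psi'-\HT\psi\|$ over orthonormal wavelets supported in a common interval of length $T$. For large $T$,
\[
\exp\big(-\pi^2T/4-O(T^{1/3})\big)\le\varepsilon(T)\le\exp(-0.23\,T).
\]
\end{corollary}

\section{CONCLUDING REMARKS}
\label{concl}

We have shown that the construction of \cite{CU} is the only one, up to an even shift, among biorthogonal systems with scaling functions in $\mathcal L_1$, and that it is optimally localized. We have also found the exact exponential rate at which an HT pair of uniformly stable wavelet bases can be confined to an interval.

One question remains open. The lower bound in Theorem \ref{main} covers orthonormal and multiresolution wavelets, but we do not claim that the wavelets attaining it belong to either class. For orthonormal wavelets, Corollary \ref{cor} gives the order of $\log\varepsilon(T)$ and not its leading constant.

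\section{APPENDIX}
\label{app}

\subsection{Proof of Theorem \ref{all}}
\label{pall}

(a) If $\psi'=\HT\psi$, then (C3) gives $V(\varphi')=\HT V(\varphi)=V(\varphi^\sharp)$. Two Riesz generators of the same shift-invariant space differ by an invertible filter, so $\hat\varphi'=R\hat\varphi^\sharp$. By (C1), the filters in (C2) are unique. Comparing with the filters $EH$ and $DG$ of $(\varphi^\sharp,\HT\psi)$ gives the formulas for $H'$ and $G'$. Conversely, \eqref{gauge} gives $\hat\psi'(2\omega)=DG\hat\varphi^\sharp(\omega)=\widehat{\HT\psi}(2\omega)$.

(b) Since dual bases are unique and $\HT$ is unitary, $\tilde\psi'=\HT\tilde\psi$. Thus (a) applies to the dual systems, with some filter $\tilde R$. Since $|S|=1$, biorthogonality of the scaling functions is equivalent to $\tilde R=1/\bar R$. Hence
\[
\tilde H'(\omega)=E(\omega)\tilde H(\omega)\,\overline{R(\omega)/R(2\omega)}.
\]
By \eqref{DE}, the first relation in \eqref{cqf} for the primed system now reads $G'=DG\,R(\omega+\pi)/R(2\omega)$. In view of \eqref{gauge}, this is equivalent to
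\[
\big(R(2\omega)-R(\omega)R(\omega+\pi)\big)G(\omega)=0.
\]
The first factor is $\pi$-periodic. By (C1) for $\tilde\varphi$, the values $\tilde H(\omega)$ and $\tilde H(\omega+\pi)$ are a.e.\ not both zero, and so the same holds for $G$. This proves \eqref{dup}.

Conversely, given a solution $R$, define $\varphi'$ and $\tilde\varphi'$ from $R$ and $1/\bar R$, and put $\psi'=\HT\psi$, $\tilde\psi'=\HT\tilde\psi$. Both filters solve \eqref{dup}, so the same computation gives both relations in \eqref{cqf}. \hfill$\square$

\subsection{Proof of Lemma \ref{inherit}}
\label{pinherit}

For $f\in\mathcal L_\mu$ and a Schwartz function $v$, the filter
\[
[\hat f,\hat v](\omega)=\sum_k\hat f(\omega+2\pi k)\overline{\hat v(\omega+2\pi k)}=\sum_n\langle f,v(\cdot-n)\rangle\e^{-jn\omega}
\]
belongs to $\mathcal A_\mu$. The Zak transform $Z(\omega)=\sum_n\varphi(\cdot+n)\e^{-jn\omega}$ converges uniformly in $\mathrm L^2[0,1]$, and $\|Z(\omega)\|^2=\sum_k|\hat\varphi(\omega+2\pi k)|^2$. By (C1) and continuity, this sum is positive for every $\omega$.

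Hence every class modulo $2\pi$ contains a point at which $\hat\varphi\neq0$ and near which $S$ is smooth; for the class $2\pi\Z$ we take the origin. Choose narrow smooth bumps $\hat v_i$ at such points. By compactness, finitely many of them suffice to make $\sum_i|[\hat\varphi,\hat v_i]|^2$ positive everywhere. Each $S\hat v_i$ is smooth and compactly supported, and \eqref{gauge} gives $[\hat\varphi',S\hat v_i]=R\,[\hat\varphi,\hat v_i]$. Therefore
\[
R=\frac{\sum_i[\hat\varphi',S\hat v_i]\,\overline{[\hat\varphi,\hat v_i]}}{\sum_i|[\hat\varphi,\hat v_i]|^2}\in\mathcal A_\mu.
\]
Being continuous and invertible, $R$ has no zeros, so $1/R\in\mathcal A_\mu$. Finally, $\hat\varphi^\sharp=\hat\varphi'/R$. \hfill$\square$

\subsection{Proof of Theorem \ref{rigid}}
\label{prigid}

(a) Suppose that $\psi'=\HT\psi$. Then $R,1/R\in\mathcal A_1$ and \eqref{dup} holds. Let $r_{\rm inv}$ be the coefficient sequence of $1/R$, and define the logarithmic derivative
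\[
q=(nr[n])*r_{\rm inv}.
\]
This sequence tends to zero, because $nr[n]\to0$ and $r_{\rm inv}\in\ell^1$. By the Leibniz rule, the logarithmic derivative of a product is the sum of those of the factors. At the index $2n$, the logarithmic derivative of $R(2\omega)$ equals $2q[n]$, and that of $R(\omega+\pi)$ equals $q[2n]$. So \eqref{dup} gives $q[n]=q[2n]$ for all $n$, and hence $q[n]=0$ for $n\ne0$.

It follows that $nr[n]=q[0]r[n]$ for all $n$, so that $R=c\,\e^{-jp\omega}$ for some integer $p$. The normalization gives $c=1$, and \eqref{dup} forces $p$ to be even. Theorem \ref{all} now gives \eqref{delay} and the formulas for $\varphi'$ and $g'$.

Conversely, assume \eqref{delay}. The functions $\hat\varphi'$ and $\e^{-2jn\omega}\hat\varphi^\sharp$ satisfy the same two-scale relation, and both tend to $1$ at the origin. Both are therefore equal to $\prod_{m\ge1}H'(2^{-m}\omega)$. By \eqref{cqf} and \eqref{DE}, $G'=\e^{2jn\omega}DG$. Thus \eqref{gauge} holds.

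(b) Let $\varphi$ be a Meyer scaling function, with $\hat\varphi$ smooth and supported in $[-4\pi/3,4\pi/3]$. Then $\varphi^\sharp=\varphi(\cdot-1/2)$. Put
\[
R=\e^{jf},\qquad f(\omega)=\sum_{m\ge0}2^{-m}\sin(2^m\omega).
\]
This is the series that Artin \cite{Ar} used in connection with the duplication formula of the Gamma function. It satisfies $f(2\omega)=f(\omega)+f(\omega+\pi)$. So $R$ is a unimodular solution of \eqref{dup} with real coefficients and $R(0)=1$. Theorem \ref{all} gives an orthonormal system with $\psi'=\HT\psi$ and
\[
\varphi'=\sum_k r[k]\,\varphi(\cdot-k-1/2).
\]
The summable sequences that are $O(1/|k|)$ form a Banach algebra under convolution. It contains the coefficients of $f$, and hence those of $R$. This gives the stated decay of $\varphi'$.

If \eqref{delay} held, the infinite product in (a) would give $R=\e^{-2jn\omega}$. This is impossible, because $f$ is continuous, periodic and nonconstant. \hfill$\square$

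\subsection{Proof of Proposition \ref{decay}}
\label{pdecay}

For $0<|\omega|<2\pi$ and $k\ne0$ we have $S(\omega+2\pi k)=\sign(k)\sign(\omega)\e^{-j\omega/2}$. By Poisson summation, the Zak transform of $\varphi^\sharp$, as a function of $x\in[0,1]$, is
\[
Z^\sharp(\omega)=\e^{j\omega(x-1/2)}\big(\hat\varphi(\omega)+\sign(\omega)Y(\omega)\big),
\]
where $Y(\omega)=\sum_{k\ne0}\sign(k)\hat\varphi(\omega+2\pi k)\e^{2\pi jkx}$.

The function $Y$ is the image of $\e^{-j\omega x}Z(\omega)$ under a fixed bounded operator. It is therefore smooth with values in $\mathrm L^2[0,1]$, and it vanishes to order exactly $\gamma$ at the origin. So the periodic function $Z^\sharp$ is of class $C^{\gamma-1}$ and piecewise smooth, and its derivative of order $\gamma$ has exactly one nonzero jump per period. Its Fourier coefficients are the restrictions of $\varphi^\sharp(\cdot+n)$ to $[0,1]$. Integration by parts shows that their norms are $c|n|^{-\gamma-1}+O(|n|^{-\gamma-2})$ with $c>0$.

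In particular $\varphi^\sharp\notin\mathcal L_{\gamma+1}$. By Lemma \ref{inherit}, $\varphi'\notin\mathcal L_{\gamma+1}$. \hfill$\square$

\subsection{Proof of Lemma \ref{density}}
\label{pdensity}

Let $\psi$ be supported in an interval of length $T\ge1$. Here implied constants may depend on $\psi$ and $a$. By \eqref{cs}, the function $\Sigma(\omega)=\sum_{m\ge1}|\hat\psi(2^{-m}\omega)|^2$ is continuous.

Let $N=2^J$ and $\omega_n=2\pi n/N$. Let $X$ be the span of the orthonormal functions
\[
e_n(x)=N^{-1/2}\e^{j\omega_nx}\,1_{[N,2N]}(x),\qquad|\omega_n|\le2a.
\]
Then $\dim X=2aN/\pi+O(1)$. For each $m$, at most $2^mN+T+1$ of the functions $\psi_{m,k}$ meet $[N,2N]$. So the subspace $X_0\subset X$ orthogonal to all $\psi_{m,k}$ with $-J\le m\le0$ has dimension at least $2(a/\pi-1)N-O(J)$. Summing the lower frame inequality over an orthonormal basis of $X_0$ gives
\[
A\dim X_0\le\sum_{m<-J}\sum_k\|\psi_{m,k}\|^2_{\mathrm L^2[N,2N]}+\sum_{m\ge1}\sum_{k,n}|\langle e_n,\psi_{m,k}\rangle|^2 .
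\]

The intervals $2^m[N,2N]$ with $m<-J$ tile $(0,1]$. Hence the first sum equals $\int_0^1\sum_k|\psi(x-k)|^2dx=\|\psi\|^2$.

In the second sum, fix $m$ and $n$. At most $2^mN$ of the $\psi_{m,k}$ are supported inside $[N,2N]$, and each contributes $2^{-m}N^{-1}|\hat\psi(2^{-m}\omega_n)|^2$. At most $2(T+1)$ others meet this interval, and each contributes at most $2^{-m}N^{-1}\|\psi\|_{\mathrm L^1}^2$. Thus $A\dim X_0\le\sum_n\Sigma(\omega_n)+O(1)$.

Divide by $N$ and let $J\to\infty$. Since $|\hat\psi|$ is even,
\[
\frac{2A(a-\pi)}{\pi}\le\frac1{2\pi}\int_{-2a}^{2a}\Sigma=\frac1\pi\sum_{m\ge1}2^m\int_0^{2^{1-m}a}|\hat\psi|^2\le\frac{4a}{\pi}\int_0^a|\hat\psi|^2\frac{d\omega}{\omega}.
\]
This is the assertion. \hfill$\square$

\subsection{Proof of Theorem \ref{main}(a)}
\label{plower}

Normalize $B=1$, so that $A\ge1/\kappa$ and $\|\psi\|\le1$. Put $v=1_{\R\setminus I}\HT\psi$ and $\epsilon=\|v\|$. Choose $\lambda=\lambda(\kappa)>0$ with
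\begin{equation}\label{lambda}
\frac92\int_\lambda^\infty\e^{-y^{3/2}/3}\,dy\le\frac1{16\kappa}.
\end{equation}
Set $h=T^{-2/3}$, $a=\pi+h$ and $b=\pi+(\lambda+2)h$, and take $T$ so large that $b\le4$. It suffices to show that, for large $T$, the inequality
\begin{equation}\label{contra}
\sqrt{2\pi T}\,\epsilon\le\e^{-\pi bT/4}
\end{equation}
is impossible.

\textit{An entire function.} The function $\Phi=\psi+j\HT\psi-jv$ is supported in $I$. If $x_0$ is the midpoint of $I$, then $f(z)=\e^{jx_0z}\hat\Phi(z)$ is entire and $|f(z)|\le\|\Phi\|_{\mathrm L^1}\e^{T|\Im z|/2}$. On the real line,
\begin{equation}\label{Phi}
\hat\Phi=2\cdot1_{(0,\infty)}\hat\psi-j\hat v,\qquad\|\hat v\|^2=2\pi\epsilon^2.
\end{equation}
Define
\[
U(z)=\Big(T\int_0^{1/T}|f(z-t)|^2dt\Big)^{1/2}.
\]
By \eqref{cs}, \eqref{contra} and \eqref{Phi}, we have $U\le3$ on $\R$ and $U\le\e^{-\pi bT/4}$ on $(-\infty,0]$.

\textit{Three lines.} On the strip $0\le\Re\alpha\le\pi/2$, consider the analytic function
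\[
\alpha\mapsto f(b\cos^2\alpha-\cdot)\exp\Big(-\frac{bT}4\sin2\alpha\Big),
\]
with values in $\mathrm L^2([0,1/T],T\,dt)$. It is bounded, because for $\alpha=p+jq$,
\[
|\Im(b\cos^2\alpha)|=\frac b2\sin2p\,|\sinh2q|\le\frac b2\,\Re\sin2\alpha.
\]
On both edges $\Re\sin2\alpha=0$. Moreover, $b\cos^2\alpha$ is real on the left edge and nonpositive on the right edge. Hadamard's three-lines theorem therefore gives, for $0\le\alpha\le\pi/2$,
\[
U(b\cos^2\alpha)\le3\exp\Big(-\frac{bT}4(2\alpha-\sin2\alpha)\Big).
\]
Comparing derivatives shows that $2\alpha-\sin2\alpha\ge\frac43\sin^3\alpha$. Since $b\le4$, we conclude that
\begin{equation}\label{airy}
U(\omega)\le3\exp\big(-T(b-\omega)^{3/2}/6\big)\qquad(0\le\omega\le b).
\end{equation}

\textit{The contradiction.} Since $1/T\le h$, Fubini's theorem and \eqref{Phi} give, for $0<c\le a$,
\[
2\int_0^c|\hat\psi|^2\le\int_0^c|f|^2+2\pi\epsilon^2\le\int_0^{c+h}U^2+2\pi\epsilon^2 .
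\]
By \eqref{contra}, $\epsilon\le\e^{-2T}$. Taking $c=1$ and $c=a$, and using \eqref{airy} and \eqref{lambda}, we obtain
\[
\int_0^1|\hat\psi|^2=O(\e^{-T/3}),\qquad\int_0^a|\hat\psi|^2\le\frac h{16\kappa}+O(\e^{-4T}).
\]
Bernstein's inequality, applied to $\e^{jx_0\omega}\hat\psi(\omega)$, together with \eqref{cs} gives $|\hat\psi(\omega)|\le T|\omega|/2$. Split the integral in Lemma \ref{density} at $T^{-2}$ and at $1$. Then
\[
\frac h{8\kappa}\le\int_0^a|\hat\psi|^2\frac{d\omega}\omega\le\frac{1}{8T^2}+O(T^2\e^{-T/3})+\frac h{16\kappa}.
\]
As $h=T^{-2/3}$, this is false for large $T$. \hfill$\square$

\subsection{Proof of Theorem \ref{main}(b)}
\label{pupper}

Here $C$ denotes absolute constants and $T\ge1$.

\textit{Construction.} For $0<\eta\le\pi/3$, let $\psi_0$ be the orthonormal Lemari\'e--Meyer wavelet with transition width $\eta$ \cite{HW}. Thus $\hat\psi_0(\omega)=\e^{-j\omega/2}\Gamma(|\omega|)$, where $0\le\Gamma\le1$ is smooth and supported in $[\pi-\eta,2\pi+2\eta]$, and $\|\partial^q\Gamma\|_{\mathrm L^1}\le C\eta^{1-q}$ for $1\le q\le5$. Put
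\[
\Theta(z)=\frac1{j\pi}\int_0^\infty\hat\psi_0(\omega)\e^{j\omega z}\frac{d\omega}\omega,
\]
so that $\partial\Theta=\psi_0+j\HT\psi_0$ on $\R$. For $0\le p\le4$ we have
\begin{align}
|\partial^p\Theta(z)|&\le C\e^{-(\pi-\eta)\Im z}&&(\Im z\ge0),\label{th1}\\
|\partial^p\Theta(x)|&\le C\rho(x),\quad \rho(x)=(1+|x|)^{-1}(1+\eta|x|)^{-4}&&(x\in\R).\label{th2}
\end{align}
The second bound follows by integrating by parts once and five times.

Write $u=2z/T$. The map \eqref{warp} satisfies $\partial s=1/(1-u^2)$ and sends the upper half-plane onto the strip $0<\Im s<\pi T/4$. It sends the interior of $I$ onto $\R$, with $|s(x)|\ge|x|$, and it sends $\R\setminus I$ into the upper edge. Define
\[
w=\frac{(1-u^2)^4}{(1-ju)^{10}},\qquad\Psi=\partial\big(w\cdot\Theta\circ s\big),\qquad\psi+j\psi'=1_I\Psi .
\]

\textit{Analyticity.} By \eqref{th1}, in the closed upper half-plane,
\[
|\Psi(z)|\le C(1+|u|)^{-3}\e^{-(\pi-\eta)\Im s(z)}.
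\]
So $\Psi$ lies in the Hardy space $H^2$, and hence $\Im\Psi=\HT\,\Re\Psi$ on $\R$. Consequently
\begin{equation}\label{err}
\|\psi'-\HT\psi\|\le2\|\Psi\|_{\mathrm L^2(\R\setminus I)}\le C\sqrt T\,\e^{-(\pi-\eta)\pi T/4}.
\end{equation}

\textit{Stability.} Let $F=1_I\,w\cdot\Theta\circ s$. Inside $I$ we have $|\partial^qs|\le C(1-u^2)^{-q}$ for $1\le q\le3$, and $|\partial^qw|\le C(1-u^2)^{4-q}$ for $0\le q\le3$. By \eqref{th2} and the chain rule,
\[
|\partial^pF(x)|\le C(1-u^2)^{4-p}\rho(x)\qquad(x\in I,\ 0\le p\le3).
\]
Hence $F\in C^3(\R)$ and $\partial F=\psi+j\psi'$.

For $|x|\le T/4$ and $0\le q\le3$, we have $|\partial^q(s-x)|\le C(1+|x|)^3/T^2$ and $|\partial^q(w-1)|\le C(1+|x|)/T$. The chain rule and the mean value theorem then give
\[
|\partial^p(F-\Theta)(x)|\le C\rho(x)\Big(\frac{(1+|x|)^3}{T^2}+\frac{1+|x|}{T}\Big)\qquad(0\le p\le3).
\]
This bound also holds for $|x|>T/4$, where $|\partial^pF|$ and $|\partial^p\Theta|$ are both at most $C\rho$. Integrating,
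\[
\|F-\Theta\|_{\mathrm L^1}+\|\partial^3(F-\Theta)\|_{\mathrm L^1}\le C\zeta,\qquad\zeta=\frac1{\eta^3T^2}+\frac1{\eta T}.
\]
So each of the functions $f=\psi-\psi_0$ and $f=\psi'-\HT\psi_0$ satisfies $|\hat f(\omega)|\le C\zeta\min(|\omega|,|\omega|^{-2})$. By Parseval's identity and the Cauchy--Schwarz inequality, for every $v\in\mathrm L^2(\R)$,
\[
\sum_{m,k}|\langle v,f_{m,k}\rangle|^2\le\Big\|\sum_l|\hat f(\cdot+2\pi l)|\Big\|_\infty\Big\|\sum_m|\hat f(2^m\cdot)|\Big\|_\infty\|v\|^2\le C\zeta^2\|v\|^2 .
\]
Both $\psi_0$ and $\HT\psi_0$ generate orthonormal bases. The synthesis operators of $\psi$ and $\psi'$ are therefore within $C\zeta$ of unitary operators. When $C\zeta<1$, these wavelets generate Riesz bases with bounds $(1\pm C\zeta)^2$.

Finally, take $\eta=\lambda T^{-2/3}$, so that $\zeta\le\lambda^{-3}+\lambda^{-1}$. For $\lambda=\lambda(\kappa)$ large, and then $T$ large, both condition numbers are at most $\kappa$ and $\|\psi\|\ge1/2$. The assertion follows from \eqref{err}. \hfill$\square$

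\subsection{Proof of Theorem \ref{fir}}
\label{pfir}

\textit{The two factors.} The coefficient sequences of $Q$ and $Q'$ are reversals of each other, so $|Q|=|Q'|$. The binomial theorem gives $Q'\pm EQ=(1\pm E)^{2L+1}$. Hence
\[
4|Q|^2=|1+E|^{4L+2}+|1-E|^{4L+2},
\]
and
\begin{equation}\label{chi}
\chi(\omega):=|Q'/Q-E|\le2|\tan(\omega/4)|^{2L+1}\qquad(|\omega|<\pi).
\end{equation}
With $y=\cos^2(\omega/2)$ we have $|Q|^2=4^L\sigma(y)$, where
\[
\sigma(y)=\tfrac12\big((1+\sqrt y)^{2L+1}+(1-\sqrt y)^{2L+1}\big).
\]
This polynomial has degree $L$ and the $L$ distinct negative zeros $-\tan^2\frac{(2i+1)\pi}{4L+2}$, $0\le i<L$.

\textit{Existence.} The polynomial $y^K\sigma(y)$ is coprime to its reflection under $y\mapsto1-y$. By B\'ezout's theorem there is a unique real polynomial $r$ of degree less than $K+L$ such that $P(y)=y^K\sigma(y)r(y)$ satisfies
\[
P(y)+P(1-y)=1.
\]
By Rolle's theorem, $\partial P$ has $L$ negative zeros, in addition to $K-1$ zeros at the origin. It is symmetric about $1/2$ and has degree at most $2(K+L-1)$. So these zeros and their reflections are all of its zeros. Writing $t=y(1-y)$, we obtain
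\[
\partial P(y)=c\,t^{K-1}\prod_{i=1}^L(t+a_i),\qquad a_i>0.
\]
Here $c>0$, because $P(0)=0$ and $P(1)=1$. Therefore $r>0$ on $[0,1]$.

The Fej\'er--Riesz lemma now gives a polynomial $W$ in $\e^{-j\omega}$, with real coefficients and degree at most $2K+L-1$, such that $|W|^2=4^{-L}y^Kr(y)$ and $W(0)>0$. Then $|H|^2=|H'|^2=P(y)$ and $H(0)=H'(0)=1$. A trigonometric polynomial with $H(0)=1$, $|H|^2+|H(\cdot+\pi)|^2=1$ and no zeros in $[-\pi/2,\pi/2]$ generates an orthonormal system \cite[\S6.3]{Da}. This applies to $H$ and $H'$. The wavelets have $K$ vanishing moments and are supported in $[1-K-L,K+L]$.

\textit{Filter error.} For $0\le y\le1/2$, the change of variable from $y$ to $t$ gives $P(y)=\int_0^t\xi^{K-1}\phi(\xi)\,d\xi$, where $\phi(\xi)=c\prod_i(\xi+a_i)/\sqrt{1-4\xi}$ is increasing. So $P(y)/t^K$ increases with $t$. Since $P(1/2)=1/2$ and $4t=\sin^2\omega$,
\begin{equation}\label{stop}
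|H(\omega)|^2\le\tfrac12\sin^{2K}\omega\qquad(\pi/2\le|\omega|\le\pi).
\end{equation}
With $\xi=\tan(|\omega|/4)\in[0,1]$ we have
\[
\xi^2|\sin\omega|=\frac{4\xi^3(1-\xi^2)}{(1+\xi^2)^2}\le\xi(1-\xi^2)\le\theta.
\]
For $|\omega|\le\pi/2$ we also have $\xi^2\le\tan^2(\pi/8)<\theta$. Combining these bounds with \eqref{chi} and \eqref{stop} gives
\begin{equation}\label{ferr}
|H'-EH|=\chi|H|\le2\theta^M.
\end{equation}

\textit{Wavelet error.} The transforms $\hat\psi'$ and $\widehat{\HT\psi}$ are the infinite products formed from $(H',G')$ and $(EH,DG)$, and corresponding factors have equal moduli. By telescoping, \eqref{cqf}, \eqref{DE} and \eqref{ferr},
\[
|\hat\psi'-\widehat{\HT\psi}|(2\omega)\le|\hat\varphi(\omega)|\Big(2\theta^M+\sum_{m\ge1}\chi(2^{-m}\omega)\Big).
\]
Consider the positive operator on periodic functions
\[
\mathcal Pf(\omega)=|H(\omega/2)|^2f(\omega/2)+|H(\omega/2+\pi)|^2f(\omega/2+\pi),
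\]
which satisfies $\mathcal P1=1$. Orthonormality and induction on $m$ give
\[
\sum_k|\hat\varphi(\omega+2\pi k)|^2f\big(2^{-m}(\omega+2\pi k)\big)=\mathcal P^mf(\omega).
\]
Hence
\[
J_m:=\int_\R|\hat\varphi(\omega)|^2\chi(2^{-m}\omega)^2d\omega=\int_{-\pi}^\pi\mathcal P^m(\chi^2).
\]
By \eqref{ferr}, $\mathcal P(\chi^2)\le8\theta^{2M}$, and so $J_m\le C\theta^{2M}$.

For a second bound, let $\Lambda$ be the periodic extension of $|\omega|$ from $[-\pi,\pi]$. By \eqref{chi}, $\chi^2\le2\Lambda$. By \eqref{stop}, for $0\le\omega\le\pi$,
\[
\mathcal P\Lambda(\omega)=\frac\omega2+(\pi-\omega)|H(\omega/2+\pi)|^2\le\frac\omega2+\frac{(\pi-\omega)\omega^2}8\le\frac78\,\omega .
\]
Since $\mathcal P\Lambda$ is even, $\mathcal P\Lambda\le\frac78\Lambda$, and so $J_m\le C(7/8)^m$. Altogether,
\[
\|\psi'-\HT\psi\|\le C\theta^M+C\sum_{m\ge1}\min\big(\theta^M,(7/8)^{m/2}\big)\le CM\theta^M.
\]
This completes the proof. \hfill$\square$

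\end{document}
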